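\documentclass[a4paper,reqno,oneside,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Hnp}{\mathcal{H}^{(r)}(n,p)}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}

\title{Spanning structures of large degree in random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Riordan proved for graphs, and Parczyk and Person for $r$-uniform hypergraphs, that a hypergraph $H$ with $n$ vertices and maximum degree $\Delta\ge2$ appears in the random hypergraph $\Hnp$ once $np^{\gamma(H)}/\Delta^4\to\infty$, where $\gamma(H)$ is a density parameter. We show that $np^{\gamma(H)}\ge C\Delta\ln\Delta$ suffices, with $C$ depending only on $r$. The order $\Delta\ln\Delta$ is best possible for all $\Delta$, from constants up to $n/\ln n$.

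We also prove a version for codegrees and give applications to degenerate graphs, spheres and trees. For example, any given spanning tree of maximum degree $\Delta$ appears in $G(n,p)$ when $np\ge C(\Delta\ln\Delta+\ln n)$.
\end{abstract}

\maketitle

\section{Introduction}

How dense must a random hypergraph be in order to contain a prescribed spanning hypergraph $H$? The general answers to this question involve the density of the subhypergraphs of $H$ and the maximum degree of $H$. In this paper we determine the optimal dependence on the maximum degree in one of them, the theorem of Riordan~\cite{Rio} and of Parczyk and Person~\cite{PaPe}.

We abbreviate $r$-uniform hypergraph to \emph{$r$-graph}. The random $r$-graph $\Hnp$ has vertex set $[n]$, and the $r$-subsets of $[n]$ are edges independently with probability $p$. For $r=2$ we write $G(n,p)$. An event holds asymptotically almost surely (a.a.s.) if its probability tends to $1$ as $n\to\infty$.

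\subsection{Density conditions for spanning structures}

Let $H$ be an $r$-graph on $n$ vertices with maximum vertex degree $\Delta=\Delta(H)$, and let $e_H(v)$ be the largest number of edges spanned by $v$ of its vertices. Put
\[
\gamma(H)=\max_{r+1\le v\le n}\frac{e_H(v)}{v-2}
\qquad\text{and}\qquad
m_1(H)=\max_{r\le v\le n}\frac{e_H(v)}{v-1}.
\]
Alon and F\"uredi~\cite{AF} gave a first sufficient condition for $H\subseteq G(n,p)$ in terms of $\Delta$ alone. Riordan~\cite{Rio} brought in the parameter $\gamma(H)$ through a second moment argument, which Parczyk and Person~\cite[Theorem~1.1]{PaPe} extended to all $r$. Their theorem says that if $e(H)>n/r$, $p\binom nr\to\infty$ and
\begin{equation}\label{eq:old}
np^{\gamma(H)}\Delta^{-4}\to\infty,
\end{equation}
then a.a.s.\ $H\subseteq\Hnp$. This loses no factor of $\ln n$, but it requires $\Delta=o(n^{1/4})$.

Much more is now known when $\Delta$ is bounded. Johansson, Kahn and Vu~\cite{JKV} treated factors, Montgomery~\cite{Mon} trees, and Kahn, Narayanan and Park~\cite{KNP} the square of a Hamilton cycle. Chen, Han and Luo~\cite{CHL} relaxed the density condition in~\eqref{eq:old}, and Zhukovskii~\cite{Zhu} found sharp thresholds for many regular graphs.

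For large $\Delta$, Krivelevich~\cite{Kri} showed that $np\ge C_\varepsilon\Delta\ln n$ suffices for trees with $\Delta\ge n^\varepsilon$, and that this is tight. For general $H$, the theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP} gives the sufficient condition
\[
np^{m_1(H)}\ge\Delta\,(C\ln n)^{m_1(H)};
\]
see also~\cite{KMP}. Here a factor $\ln n$ is lost in $p$ itself, so the condition cannot be met once $m_1(H)>\ln n/\ln\ln n$. The same factor is present in the theorem of Park and Pham~\cite{PP} and in the recent work on the second Kahn--Kalai conjecture~\cite{Tran,OAI}.

Our main result replaces $\Delta^4$ in~\eqref{eq:old} by $\Delta\ln\Delta$.

\begin{theorem}\label{thm:main}
For every $r\ge2$ there is a constant $C$ with the following property. If $H$ is an $r$-graph on $n$ vertices with maximum degree $\Delta\ge2$, and $p\in(0,1]$ satisfies
\[
np^{\gamma(H)}\ge C\Delta\ln\Delta,
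\]
then $\Hnp$ contains a copy of $H$ with probability at least $1-4/\ln n$.
\end{theorem}

Both $\Delta$ and $\gamma(H)$ may grow with $n$. Since $e(H)>n/r$ forces $\Delta\ge2$, Theorem~\ref{thm:main} contains the theorems of~\cite{Rio} and~\cite{PaPe} quoted above.

\subsection{Codegrees and optimality}

For $1\le j<r$ let $\Delta_j=\Delta_j(H)$ be the largest number of edges of $H$ that contain a common $j$-set, so that $\Delta_1=\Delta$. We deduce Theorem~\ref{thm:main} from the following more general statement.

\begin{theorem}\label{thm:general}
For every $r\ge2$ there is a constant $C$ with the following property. Let $H$ be an $r$-graph on $n$ vertices with at least one edge, and let $m>0$ and $0\le a\le1/2$ satisfy
\begin{equation}\label{eq:density}
e_H(v)\le m(v-1-a)\qquad\text{for all } r\le v\le n.
\end{equation}
Let $p\in(0,1]$ and $q=p^m$. Suppose that
\begin{equation}\label{eq:cover}
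(nq)^{r-1}q^{-a}\ge Cm\ln n
\end{equation}
and that one of the following holds:
\begin{itemize}
\item[(i)] $nq\ge C\Delta\ln(2+\Delta/m)$;
\item[(ii)] $(nq)^{r-j}\ge C\Delta_j\ln(2\Delta)$ for all $1\le j<r$.
\end{itemize}
Then $\Hnp$ contains a copy of $H$ with probability at least $1-4/\ln n$.
\end{theorem}

In (i) the logarithm disappears when $\Delta=O(m)$, for instance for regular $H$. Condition (ii) allows vertex degrees of order up to $n^{r-1}/\ln n$. The degree conditions are sharp in the following sense.

\begin{proposition}\label{prop:lower}
For all $1\le j<r$ there is a constant $C_0$ with the following property. Let $n\to\infty$ through multiples of $r-j$, and let $\Delta=\Delta(n)$ and $m=m(n)$ be integers with $C_0\le\Delta\le n/\ln n$ and $1\le m\le\Delta/\ln^2\Delta$. Then there is an $r$-graph $H$ on $n$ vertices such that
\begin{itemize}
\item[(a)] $\Delta(H)\le\Delta$, and $\Delta_i(H)\le rm$ for $j<i<r$;
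\item[(b)] $m_1(H)\le m$, and $\gamma(H)\le m$ unless $(r,m)=(2,1)$;
\item[(c)] if $(np^m)^{r-j}\le\frac1{40}\Delta\ln(\Delta/m)$, then a.a.s.\ $H\not\subseteq\Hnp$.
\end{itemize}
\end{proposition}

Taking $j=r-1$ and any integer $2\le m\le\sqrt\Delta$, we see that Theorem~\ref{thm:main} fails with $C=1/80$ throughout the range $C_0\le\Delta\le n/\ln n$. The case $j=r-1$ also shows that (i) has the right order, and the case $m=2$ shows that each of the $r-1$ inequalities in (ii) is needed.

We prove Theorem~\ref{thm:general} in Section~\ref{sec:proof}. Theorem~\ref{thm:main} and further applications follow in Section~\ref{sec:applications}, and Proposition~\ref{prop:lower} is proved in Section~\ref{sec:lower}.

\subsection{Notation}

We identify a set $T$ of $r$-sets with the $r$-graph that has these edges and no isolated vertices. Its vertex set is $V(T)$, and $v(T)=|V(T)|$. A \emph{copy} of $H$ is the image of $E(H)$ under a bijection $V(H)\to[n]$. An edge \emph{crosses} a vertex set $U$ if it meets both $U$ and its complement. Euler's number is $\ee$. The constants $C_1,C_2,C_3$ and those in the $O$-notation depend only on $r$.

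\section{Proof of Theorem~\ref{thm:general}}\label{sec:proof}

\subsection{Outline}

The starting point is the minimal fragment argument of Park and Pham~\cite{PP}, which builds on~\cite{ALWZ,FKNP}. One plants a random copy $A$ of $H$ and considers a smallest set $T\subseteq A$ whose addition to the random hypergraph creates a copy of $H$. After this addition every copy $B$ of $H$ contains $T$, and this limits the number of possibilities for $T$.

A direct count along a spanning tree of $T$, as in~\cite{Rio,PaPe}, costs two factors of $\Delta$ per vertex. One comes from embedding $T$ into $A$, the other from locating $T$ inside $B$. We reduce the second factor to $\ln\Delta$ in three steps.
\begin{enumerate}
\item A few edges of the random hypergraph charge a random \emph{toll} at one of their vertices. Each vertex has a budget for tolls, which decreases with the number of planted edges used there.
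\item When $T$ is added, we put tolls on a spanning tree of each of its components and lower the budgets. Every copy within the new budgets contains $T$ (Lemma~\ref{lem:fragment}), and it can afford only a few edges that look like tree edges. A vertex needs just $O(\ln\Delta)$ toll values, and this is the price of a tree edge in the change of measure (Lemma~\ref{lem:measure}).
\item The trees are minimum spanning trees for random ranks. This keeps all constants independent of $m$ in the final count (Lemmas~\ref{lem:skeleton} and~\ref{lem:count}).
\end{enumerate}
The first edge of each component is located in the same way, by means of an extra point $*$ that belongs to every edge. This point needs $O(\ln n)$ toll values, which accounts for~\eqref{eq:cover}. Grouping connected graphs by a minimum spanning tree is a familiar device from cluster expansions, see~\cite{PY}.

\subsection{The probability space}

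Fix one of the conditions (i), (ii) that holds. By~\eqref{eq:density} we have $m\ge1/(r-1)$ and $e(H)\le mn$. The elements of $[n]\cup\{*\}$ are called \emph{hubs}, and an $r$-set $e$ is \emph{at} the hub $y$ if $y\in e\cup\{*\}$. Let $\eta=1/8$ in case (i) and $\eta=1/(8r\Delta)$ in case (ii). Define
\begin{align*}
R_y&=\Delta/m, & J_y&=J=\lceil\log_2(2(1+\Delta/m)^2/\eta)\rceil\qquad\text{for }y\in[n],\\
R_*&=n, & J_*&=\lceil\log_2(4n^2)\rceil.
\end{align*}
A copy of $H$ has at most $mR_y$ edges at any hub $y$. Let $D=\Delta J$ in case (i) and $D=\max_j(\Delta_jJ)^{1/(r-j)}$ in case (ii). In both cases
\begin{equation}\label{eq:D}
\Delta_jJ\le D^{r-j}\qquad\text{for all }1\le j<r.
\end{equation}
Moreover, $J=O(\ln(2+\Delta/m))$ in case (i) and $J=O(\ln(2\Delta))$ in case (ii). Hence $nq/D$ exceeds any given constant if $C$ is large enough.

Next put $\delta=1/(2rm)<1/2$, $p_0=(1-\delta)p$, $\beta=1-p_0$ and $k=\lceil\beta m\rceil$. Since $(1-\delta)^m\ge\ee^{-1/r}$ and $\beta m\ge\delta m=1/(2r)$, we have
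\begin{equation}\label{eq:parameters}
p_0^m\ge\frac q2\qquad\text{and}\qquad\frac1{2rm}\le\frac\beta k\le\frac1m.
\end{equation}

We make the following choices, all independently.
\begin{itemize}
\item Every $r$-set $e\subseteq[n]$ gets a \emph{state} $\sigma(e)$. It is \emph{free} with probability $p_0$. For each $y\in e\cup\{*\}$ and $\ell\in[J_y]$, it has the state $(y,\ell)$ with probability
\begin{equation}\label{eq:state}
\frac{\delta p}{3(r+1)}\left(\frac1{J_y}+\frac1{\ell^2}\right).
\end{equation}
With the remaining probability it is \emph{absent}.
\item Every $r$-set $e\subseteq[n]$ gets a uniformly random \emph{rank} $i(e)\in[k]$.
\item Every hub $y$ gets a uniformly random \emph{capacity} $c(y)\in(0,1)$.
\end{itemize}
For each $e$ the probabilities~\eqref{eq:state} sum to at most $\delta p$. The $r$-sets that are not absent therefore form a binomial random $r$-graph $G$ with edge probability at most $p$, and it suffices to find $H$ in $G$.

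For a set $S$ of $r$-sets and a hub $y$, the \emph{toll} and the \emph{load} of $S$ at $y$ are
\[
\tau_y(S)=\sum_{\ell}2^{-\ell}\,\bigl|\{e\in S:\sigma(e)=(y,\ell)\}\bigr|
\qquad\text{and}\qquad
d_y(S)=\sum_{e\in S,\ e\text{ at }y}i(e)^{-2}.
\]

A vertex $y\in[n]$ is \emph{poor} if $c(y)<\eta$; the hub $*$ is never called poor. We call $c$ \emph{good} if $c(*)\ge1/2$ and at most $2\eta n$ vertices are poor. By Markov's inequality, $c$ is good with probability at least $1/4$. A vertex of $H$ is \emph{light} if its degree is at most $4rm$.

\begin{lemma}\label{lem:plant}
For every good $c$ there is a random bijection $\pi\colon V(H)\to[n]$ such that
\begin{itemize}
\item[(a)] every poor vertex is the image of a light vertex, and in case (ii) no edge of $\pi(H)$ contains two poor vertices;
\item[(b)] $\pi$ extends any given injection on $u$ vertices with probability at most $(4/n)^u$.
\end{itemize}
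\end{lemma}

\begin{proof}
The degrees of $H$ sum to at most $rmn$, so at least $3n/4$ vertices are light. Go through the poor vertices in increasing order. Choose the preimage of each uniformly among the light vertices that are still unused and, in case (ii), share no edge with a used vertex. By the choice of $\eta$ at most $n/4$ vertices are excluded, so there are always at least $n/2$ options. Match the remaining $N\ge3n/4$ vertices uniformly at random. Then (a) holds, and (b) follows from $N(N-1)\cdots(N-u'+1)\ge(N/\ee)^{u'}\ge(n/4)^{u'}$ for $u'\le N$.
\end{proof}

Whenever $c$ is good, we draw $\pi$ in this way, independently of the states and ranks, and let $A=\pi(H)$.

\subsection{The fragment}

Let $c$ be good. A pair $(B,S)$ is \emph{admissible} if $B$ is a copy of $H$, $S\subseteq A\cap B$, no edge of $B\setminus S$ is absent, and
\[
\tau_y(B\setminus S)\le\frac{c(y)}{1+d_y(S)}\qquad\text{for every hub }y.
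\]
The pair $(A,A)$ is admissible. Let $(B_0,T)$ be an admissible pair with $|T|$ minimum, ties being broken by a fixed order, and write $d_y=d_y(T)$. No edge of $T$ is free, since removing a free edge from $T$ would leave the pair admissible. If $T=\emptyset$, then $B_0\subseteq G$. Assume from now on that $T\ne\emptyset$.

The \emph{skeleton} of a connected $r$-graph $K$ with ranked edges is the sequence $e_1,\dots,e_s$ given by Prim's algorithm. That is, $e_1$ is an edge of least rank, and as long as $U_{t-1}=e_1\cup\dots\cup e_{t-1}$ differs from $V(K)$, the edge $e_t$ has least rank among the edges of $K$ that cross $U_{t-1}$. Ties are broken lexicographically. Note that $s\le v(K)-1$. The order of the skeleton is determined by its edges and their ranks, since the algorithm gives the same sequence when run on these edges alone.

Take the skeleton of each component of $T$ and give every skeleton edge an \emph{anchor}. The anchor of $e_1$ is $*$. For $t\ge2$ the anchor of $e_t$ is the least vertex of $e_t\cap U_{t-1}$ that is not poor, or the least vertex of $e_t\cap U_{t-1}$ if all of them are poor. A skeleton edge with anchor $y$ and rank $i$ has
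\begin{itemize}
\item \emph{type 1} if $y$ is not poor and $i^2(1+d_y)\le R_y$;
\item \emph{type 2} if $y$ is not poor and $i^2(1+d_y)>R_y$;
\item \emph{type 3} if $y$ is poor.
\end{itemize}
The \emph{level} of an edge of type 1 is the integer $\ell$ with
\begin{equation}\label{eq:level}
\frac{c(y)}{2i^2(1+d_y)^2}<2^{-\ell}\le\frac{c(y)}{i^2(1+d_y)^2}.
\end{equation}
Then $1<2^\ell<2R_y^2/c(y)$, so $\ell\in[J_y]$.

We now define new states $\sigma'$. An edge of type 1 with anchor $y$ and level $\ell$ gets the state $(y,\ell)$. All other edges of $T$ become free, and $\sigma'=\sigma$ outside $T$. Let $\tau'_y$ be the tolls with respect to $\sigma'$, and define new capacities by
\begin{equation}\label{eq:newc}
c'(y)=\frac{c(y)}{1+d_y}+\tau'_y(T).
\end{equation}
A copy $B$ of $H$ is \emph{feasible} if none of its edges is absent under $\sigma'$ and $\tau'_y(B)\le c'(y)$ for every hub $y$. This notion depends only on $(\sigma',c')$.

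\begin{lemma}\label{lem:fragment}
There is a feasible copy, and every feasible copy contains $T$. Furthermore, $0<c'(y)\le c(y)$ for every hub $y$, and an edge of type 1 with anchor $y$, rank $i$ and level $\ell$ satisfies
\begin{equation}\label{eq:share}
\frac{2^{-\ell}}{c'(y)}\ge\frac1{4i^2(1+d_y)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $S\subseteq T$. By~\eqref{eq:level} and $d_y(T\setminus S)=d_y-d_y(S)$,
\begin{equation}\label{eq:convex}
\tau'_y(T\setminus S)\le\frac{c(y)\,d_y(T\setminus S)}{(1+d_y)^2}\le\frac{c(y)}{1+d_y(S)}-\frac{c(y)}{1+d_y}.
\end{equation}
For $S=\emptyset$ these inequalities give $c'(y)\le2c(y)/(1+d_y)$ and $c'(y)\le c(y)$. The first of these bounds and~\eqref{eq:level} imply~\eqref{eq:share}.

The copy $B_0$ is feasible, because $\tau'_y(B_0)=\tau_y(B_0\setminus T)+\tau'_y(T)\le c'(y)$. Now let $B$ be any feasible copy and put $S=B\cap T$. The states $\sigma$ and $\sigma'$ agree on $B\setminus S$, so by~\eqref{eq:convex}
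\[
\tau_y(B\setminus S)=\tau'_y(B)-\tau'_y(S)\le\frac{c(y)}{1+d_y}+\tau'_y(T\setminus S)\le\frac{c(y)}{1+d_y(S)}.
\]
Thus $(B,S)$ is admissible, and the minimality of $|T|$ gives $S=T$.
\end{proof}

\subsection{The change of measure}

The \emph{record} of an outcome consists of $T$, the ranks of the edges of $T$, and the anchors, types and levels of the skeleton edges. Let $E_\theta$ be the event that $c$ is good, $T\ne\emptyset$ and the record is $\theta$. We consider only the finitely many $\theta$ for which $E_\theta$ is nonempty. Let $\Omega_\theta$ be the set of values that $(\sigma',c')$ takes on $E_\theta$. It is measurable, since all our conditions on $c$ are linear inequalities.

For a skeleton edge $e=e_t$ of a record, with $j=|e_t\cap U_{t-1}|$ if $t\ge2$, put
\[
N(e)=r!\cdot
\begin{cases}
mn&\text{if }t=1,\\
\Delta_j&\text{if $t\ge2$ and $e$ has type 1 or 2},\\
4rm&\text{if $e$ has type 3}.
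\end{cases}
\]
Put $M(e)=6r(r+1)m\min\{J_y,\ell^2\}$ if $e$ has type 1, anchor $y$ and level $\ell$, and $M(e)=1$ otherwise. Finally, let
\[
W(\theta)=\left(\frac4n\right)^{v(T)}\left(\frac{\beta}{kp_0}\right)^{|T|}\prod_y(1+d_y)\prod_eN(e)M(e),
\]
where $y$ runs over all hubs and $e$ over all skeleton edges.

\begin{lemma}\label{lem:measure}
Every record $\theta$ satisfies $\PP[E_\theta]\le W(\theta)\,\PP[(\sigma,c)\in\Omega_\theta]$.
\end{lemma}

\begin{proof}
The record determines the new states on $T$ and the numbers $d_y$ and $\tau'_y(T)$. It therefore defines a map $\Phi_\theta$ on all pairs $(\sigma,c)$, which overwrites the states on $T$ and applies~\eqref{eq:newc}. On $E_\theta$ the capacities are good and the following four events hold:
\begin{itemize}
\item[(E1)] the ranks on $T$ are those listed in $\theta$;
\item[(E2)] $\pi^{-1}$ embeds $T$ into $H$ and maps the anchors of the edges of type 3 to light vertices;
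\item[(E3)] no edge of $T$ is free under $\sigma$;
\item[(E4)] $\Phi_\theta(\sigma,c)\in\Omega_\theta$.
\end{itemize}
Embedding the skeleton edges one after another shows that there are at most $\prod_eN(e)$ embeddings as in (E2). By Lemma~\ref{lem:plant}(b), given $\sigma$ and a good $c$, the probability of (E1) and (E2) together is at most $k^{-|T|}(4/n)^{v(T)}\prod_eN(e)$.

The event (E3) has probability $\beta^{|T|}$. It is independent of (E4), which does not involve the states on $T$. All members of $\Omega_\theta$ have the same states on $T$, and by~\eqref{eq:state} these states occur with probability at least $p_0^{|T|}/\prod_eM(e)$. The map $\Phi_\theta$ keeps the other states. On the capacities it is affine with determinant $\prod_y(1+d_y)^{-1}$, and all capacities occurring in $\Omega_\theta$ lie in $(0,1)$ by Lemma~\ref{lem:fragment}. Hence
\[
\PP[\Phi_\theta(\sigma,c)\in\Omega_\theta]\le p_0^{-|T|}\prod_eM(e)\prod_y(1+d_y)\cdot\PP[(\sigma,c)\in\Omega_\theta].
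\]
Multiplying the three estimates proves the lemma.
\end{proof}

\subsection{Counting the records}

We first sum over all components with a given skeleton. Let $g(i)=\exp(3(r+1)/i^2)$.

\begin{lemma}\label{lem:skeleton}
Let $B$ be a copy of $H$, let $e_1,\dots,e_s\in B$ cover exactly $v$ vertices, and let $i_1,\dots,i_s\in[k]$. Then
\[
\sum_K\prod_{f\in K}\frac{\beta g(i(f))}{kp_0}\le C_1^v\,m^{-s}q^{-(v-1-a)}\prod_{t=1}^s\ee^{-i_t/(4r)}.
\]
The sum runs over all connected $K\subseteq B$ and all rankings $i\colon K\to[k]$ for which the skeleton is $e_1,\dots,e_s$ and $i(e_t)=i_t$ for all $t$.
\end{lemma}

\begin{proof}
We may assume that the sum is nonempty. Let $F$ be the set of edges of $B$ inside $U_s$. By~\eqref{eq:density}, $|F|\le m(v-1-a)$. For $f\in F$ put
\[
h(f)=\max\{i_t:\ t=1\text{ or $f$ crosses }U_{t-1}\}.
\]
By the definition of the skeleton, $K\subseteq F$ and $i(f)\ge h(f)$ for all $f\in K$.

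Let $\lambda=\ln(1/p_0)\ge\beta$ and $\Gamma=1+\sum_{i\ge1}(g(i)-1)=O(1)$. An edge $f\in F$ outside the skeleton is either not in $K$ or has rank at least $h(f)$. Summing over these options gives the factor
\[
1+\frac{\beta}{kp_0}\sum_{i=h(f)}^kg(i)\le\frac1{p_0}\left(1+\frac\beta k(\Gamma-h(f))\right)\le\exp\left(\lambda+\frac\beta k(\Gamma-h(f))\right).
\]
By~\eqref{eq:parameters} a skeleton edge $f$ contributes at most $g(1)/(mp_0)$. Since $h(f)\le k$, this is at most $\ee g(1)/m$ times the same exponential. Also $\beta\Gamma|F|/k\le\Gamma v$. The sum in the lemma is therefore at most
\begin{equation}\label{eq:firstbound}
\ee^{O(v)}m^{-s}\exp\Biggl(\sum_{f\in F}\Bigl(\lambda-\frac\beta kh(f)\Bigr)\Biggr).
\end{equation}

For $i\in[k]$ let $F_i=\{f\in F:h(f)<i\}$ and $s_i=|\{t:i_t\ge i\}|$. We claim that
\begin{equation}\label{eq:Fi}
|F_i|\le m(v-1-a-s_i/2).
\end{equation}
If $i_1\ge i$, then $F_i$ is empty, and the right-hand side is nonnegative because $s_i\le v-1$, $v\ge2$ and $a\le1/2$. If $i_1<i$, then the nested sets $U_{t-1}$ with $i_t\ge i$ cut $U_s$ into $s_i+1$ nonempty parts, and every edge of $F_i$ lies within one part. A part with $u$ vertices spans at most $m(u-1)$ edges of $B$. The part containing $e_1$ has $u\ge r$ and spans at most $m(u-1-a)$ edges. Thus $|F_i|\le m(v-1-a-s_i)$, and~\eqref{eq:Fi} follows.

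Using~\eqref{eq:Fi}, the identity $\sum_is_i=\sum_ti_t$ and~\eqref{eq:parameters}, we get
\[
\sum_{f\in F}\Bigl(\lambda-\frac\beta kh(f)\Bigr)=(\lambda-\beta)|F|+\frac\beta k\sum_{i=1}^k|F_i|\le\lambda m(v-1-a)-\frac1{4r}\sum_{t=1}^si_t.
\]
As $\ee^{\lambda m}\le2/q$, substituting this into~\eqref{eq:firstbound} completes the proof.
\end{proof}

\begin{lemma}\label{lem:count}
If $C$ is large enough, then for every pair $(\sigma',c')$ the sum of $W(\theta)$ over all records $\theta$ with $(\sigma',c')\in\Omega_\theta$ is at most $\ee/J_*$.
\end{lemma}

\begin{proof}
We may assume that there is such a record. Fix a copy $B$ that is feasible for $(\sigma',c')$. By Lemma~\ref{lem:fragment}, $B$ exists and contains the set $T$ of every record in the sum. For an edge $e\in B$ at a hub $y$ put
\[
\rho_y(e)=\frac{\tau'_y(\{e\})}{2c'(y)}+\frac1{2mR_y}.
\]
Since $B$ is feasible and has at most $mR_y$ edges at $y$,
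\begin{equation}\label{eq:rho}
\sum_{e\in B,\ e\text{ at }y}\rho_y(e)\le1.
\end{equation}

\smallskip
\noindent\textbf{Skeleton edges.}
Consider a record in the sum and a skeleton edge $e=e_t$ with anchor $y$ and rank $i$. Let $x(e)=mi^2(1+d_y)\rho_y(e)$. If $e$ has type 1, then $x(e)\ge m/8$ by~\eqref{eq:share}. The second term of $\rho_y(e)$ gives $x(e)\ge1/2$ for type 2 and $x(e)\ge m/(2\Delta)$ for type 3.

For $t\ge2$ and $j=|e_t\cap U_{t-1}|$ we deduce that
\begin{equation}\label{eq:later}
N(e)M(e)\le C_2D^{r-j}x(e).
\end{equation}
For types 1 and 2 this follows from~\eqref{eq:D}. For type 3 we need $\Delta\le D^{r-j}$, which is clear in case (i). In case (ii), all vertices of $e_t\cap U_{t-1}$ are poor in any outcome with this record. Hence $j=1$ by Lemma~\ref{lem:plant}(a), and~\eqref{eq:D} applies again.

For $t=1$ the edge has type 1 or 2. If it has a level $\ell$, then $\ell^2\le5\cdot2^{\ell/2}\le10i(1+d_*)$ by~\eqref{eq:level} and $c(*)\ge1/2$. In both cases
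\begin{equation}\label{eq:first}
N(e)M(e)\le C_2mn\min\{J_*,\,i(1+d_*)\}\,x(e).
\end{equation}

\smallskip
\noindent\textbf{Reduction to one component.}
Let $b_y$ be the number of skeleton edges with anchor $y$, so that $T$ has $b_*$ components. Insert~\eqref{eq:later} and~\eqref{eq:first} into $W(\theta)$, taking the second term of the minimum for one component and the first term for the others. Each $1+d_y$ then occurs to a power of at most $b_y+2$. For hubs outside $V(T)\cup\{*\}$ we have $d_y=0$. For the remaining hubs we use
\[
(1+d_y)^{b_y+2}\le b_y!\,\ee^{1+3d_y}
\qquad\text{and}\qquad
\prod_y\ee^{3d_y}=\prod_{f\in T}g(i(f)).
\]
The exponents $r-j$ in a component with $v$ vertices add up to $v-r$. Therefore
\[
W(\theta)\le\frac{\ee}{J_*}\,b_*!\prod_KW_0(K),
\]
where the product is over the components of $T$. For a component $K$ with $v$ vertices, whose skeleton edges $e_t$ have ranks $i_t$ and anchors $y_t$, we have set
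\[
W_0(K)=\left(\frac{4\ee}n\right)^vmnJ_*D^{v-r}\prod_{y\in V(K)}b_y!\ \prod_{t=1}^s\bigl(C_2m\,i_t^3\rho_{y_t}(e_t)\bigr)\prod_{f\in K}\frac{\beta g(i(f))}{kp_0}.
\]
The levels can be read off from $\sigma'$. So a record in our sum is determined by the set of its components with their ranks, anchors and types, and $b_*!$ is the number of orderings of this set. It follows that
\begin{equation}\label{eq:geometric}
\sum_\theta W(\theta)\le\frac{\ee}{J_*}\sum_{b\ge1}Z^b,
\end{equation}
where $Z$ is the sum of $W_0(K)$ over all nonempty connected $K\subseteq B$ and all choices of ranks, anchors and types. It remains to show that $Z\le1/2$.

\smallskip
\noindent\textbf{The sum for one component.}
We claim that for each $v$,
\begin{equation}\label{eq:trees}
\sum\ \prod_{y\in U_s}b_y!\prod_{t=1}^s\rho_{y_t}(e_t)\le4^v,
\end{equation}
where the sum is over all sets $\{(y_1,e_1),\dots,(y_s,e_s)\}$ that arise from an anchored skeleton on $v$ vertices in $B$.

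The product of factorials counts the ways of ordering, for each vertex, the edges anchored at it. Given such orderings, list the edges as follows. Begin with the edge anchored at $*$ and put its vertices in a queue. Take the vertices from the queue in turn and list the edges anchored at each, appending the new vertices of every listed edge to the queue. The vertices of one edge enter the queue in increasing order. All edges get listed, because $y_t\in U_{t-1}$ for $t\ge2$.

The numbers $b_y$, in the order of the queue, form one of at most $\binom{2v}v\le4^v$ sequences. For a fixed sequence, the anchor of each listed edge is determined by the edges listed before it. Summing over the edges from the last to the first and using~\eqref{eq:rho} gives at most $1$. This proves~\eqref{eq:trees}.

To bound $Z$, first fix the set of anchored skeleton edges together with their ranks and types. This fixes their order, so Lemma~\ref{lem:skeleton} bounds the sum over the other edges of $K$ and their ranks. Its factor $m^{-s}$ cancels the factor $m^s$ in $W_0(K)$. There are at most $3^v$ choices of types, and the sum over each $i_t$ is at most $\sum_{i\ge1}i^3\ee^{-i/(4r)}=O(1)$. Finally apply~\eqref{eq:trees}. We obtain
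\[
Z\le\sum_{v\ge r}\left(\frac{C_3}n\right)^vmnJ_*D^{v-r}q^{-(v-1-a)}
=\frac{C_3^r\,mJ_*\,q^a}{(nq)^{r-1}}\sum_{v\ge r}\left(\frac{C_3D}{nq}\right)^{v-r}.
\]
For large $C$ the last sum is at most $2$, and the factor in front of it is at most $1/4$ by~\eqref{eq:cover}. Thus $Z\le1/2$, and the lemma follows from~\eqref{eq:geometric}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The event $H\not\subseteq G$ is independent of $c$. If it holds and $c$ is good, then $T\ne\emptyset$. Lemmas~\ref{lem:measure} and~\ref{lem:count} now give
\[
\frac14\PP[H\not\subseteq G]\le\sum_\theta\PP[E_\theta]\le\mathbb{E}\Biggl[\sum_{\theta:\,(\sigma,c)\in\Omega_\theta}W(\theta)\Biggr]\le\frac{\ee}{J_*}\le\frac1{\ln n}.\qedhere
\]
\end{proof}

\section{Applications of Theorem~\ref{thm:general}}\label{sec:applications}

We begin by observing that~\eqref{eq:cover} can usually be omitted when $a=1/2$.

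\begin{corollary}\label{cor:half}
For a suitable $C=C(r)$, Theorem~\ref{thm:general} with $a=1/2$ holds without assumption~\eqref{eq:cover} in case (ii). The same is true in case (i) if $m\le n/\ln^2n$.
\end{corollary}

\begin{proof}
Since $e_H(v)\le\Delta v/2\le2\Delta(v-3/2)$, we may replace $m$ by $\min\{m,2\Delta\}$. This does not decrease $q$, and it changes the right-hand side of (i) by a factor of at most $2$. So let $m\le2\Delta$. As $nq\ge1$, the left-hand side of~\eqref{eq:cover} is at least $\max\{(nq)^{r-1},\sqrt{n\cdot nq}\}$.

In case (ii), if $\Delta\ge n^{1/4}$, then $(nq)^{r-1}\ge Cm(\ln n)/8$. If $\Delta<n^{1/4}$, then $m\ln n\le8\sqrt n$, while $nq\ge C\ln2$. In case (i) we have $m\ln n\le\sqrt{nm}$ and $nq\ge Cm/8$. Each time~\eqref{eq:cover} holds with the constant of Theorem~\ref{thm:general} once $C$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
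As $\Delta\ge2$, two edges of $H$ intersect. They cover between $r+1$ and $2r-1$ vertices, so $\gamma(H)\ge2/(2r-3)$, that is, $e_H(r)=1\le\gamma(H)(r-3/2)$. Hence~\eqref{eq:density} holds with $m=\gamma(H)$ and $a=1/2$. The hypothesis implies (ii), and Corollary~\ref{cor:half} applies.
\end{proof}

The same proof shows that for a linear $r$-graph with $\Delta\ge2$, where $\Delta_j\le1$ for $j\ge2$, the condition $np^{\gamma(H)}\ge C(\Delta\ln\Delta)^{1/(r-1)}$ is enough.

\subsection{Degenerate graphs}

For fixed $\Delta$ the order $n^{-1/d}$ below is known from~\cite{Rio} for $d\ge3$ and from~\cite{CHL} for $d\ge2$.

\begin{corollary}
There is an absolute constant $C$ such that for every $d=d(n)\ge2$, a given $d$-degenerate graph on $n$ vertices with maximum degree $\Delta\ge2$ is a.a.s.\ contained in $G(n,p)$ when $p\ge(C\Delta\ln\Delta/n)^{1/d}$.
\end{corollary}

\begin{proof}
We have $e_H(v)\le1+d(v-2)\le d(v-3/2)$ for $v\ge2$. Apply Corollary~\ref{cor:half} with $m=d$.
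\end{proof}

The graphs constructed for Proposition~\ref{prop:lower} are $m$-degenerate. Thus only the value of $C$ can be improved when $C_0\le\Delta\le n/\ln n$ and $2\le d\le\sqrt\Delta$.

\subsection{Planar graphs and spheres}

A planar graph has $\gamma\le3$, so for $\Delta\ge2$ it appears at $p=C(\Delta\ln\Delta/n)^{1/3}$. For $r\ge3$, a \emph{sphere} is the $r$-graph formed by the faces of a plane graph in which every face is an $r$-cycle. Parczyk and Person~\cite{PaPe} embedded spheres for $p\gg\Delta^{2r-4}n^{-(r-2)/2}$.

\begin{corollary}
For every $r\ge3$ there is a constant $C$ such that a given sphere on $n$ vertices with maximum degree $\Delta\ge2$ is a.a.s.\ contained in $\Hnp$ when $p\ge C(\Delta\ln\Delta/n)^{(r-2)/2}$.
\end{corollary}

\begin{proof}
The incidence graph of vertices and faces is planar and bipartite. Hence $re_H(v)\le2(v+e_H(v))-4$ for $v\ge r$, and $\gamma(H)\le2/(r-2)$. Apply Theorem~\ref{thm:main}.
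\end{proof}

\subsection{Trees and the parameter $m_1$}

If $\gamma(H)$ is replaced by $m_1(H)$, then a logarithm of $n$ is unavoidable, as perfect matchings in graphs show. It is only needed as an additive term.

\begin{corollary}\label{cor:m1}
For every $r\ge2$ there is a constant $C$ such that a given $r$-graph $H$ on $n$ vertices with maximum degree $\Delta\ge1$ is a.a.s.\ contained in $\Hnp$ when
\[
np^{m_1(H)}\ge C(\Delta\ln(2\Delta)+\ln n).
\]
\end{corollary}

\begin{proof}
Let $n$ be large, $m=m_1(H)\le\Delta$ and $q=p^m$. Condition (ii) holds. If $r\ge3$ or $\Delta\ge n^{1/4}$, then~\eqref{eq:cover} holds with $a=0$. It also holds with $a=0$ if $\Delta<n^{1/4}$ and $q\ge n^{-1/2}$.

In the remaining case $r=2$, $m\ge1$ and $\Lambda=\ln(1/q)\ge\max\{4,2\ln m\}$. We apply Theorem~\ref{thm:general} with $m'=(1+4/\Lambda)m\le2m$ and $a=(\ln m)/\Lambda\le1/2$. Then $q'=p^{m'}=\ee^{-4}q$ and $(q')^{-a}\ge m$, so~\eqref{eq:cover} and (ii) hold. To check~\eqref{eq:density}, note that $e_H(v)\le\binom v2\le m(v-3/2)$ for $2\le v\le m$. For $v>m$ we have $4(v-1-a)\ge v>\ln m$, and so
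\[
m'(v-1-a)=m(v-1)+\frac m\Lambda\bigl(4(v-1-a)-\ln m\bigr)\ge e_H(v).\qedhere
\]
\end{proof}

In particular, a given spanning tree with maximum degree $\Delta$ appears in $G(n,p)$ when $np\ge C(\Delta\ln\Delta+\ln n)$. This agrees with~\cite{Mon} for fixed $\Delta$ and with~\cite{Kri} for $\Delta\ge n^\varepsilon$, and in between it improves the condition $np\ge C\Delta\ln n$ of~\cite{FKNP}. The term $\ln n$ is needed for connectivity. The term $\Delta\ln\Delta$ is needed by Proposition~\ref{prop:lower}, whose construction gives a tree for $(r,m)=(2,1)$.

\section{Proof of Proposition~\ref{prop:lower}}\label{sec:lower}

We extend the domination argument that Krivelevich~\cite{Kri} used for trees. The hypergraph has a small part with few embeddings, and this part has to dominate all other vertices. Put
\[
h=r-j,\qquad R=\Delta/m\ge\ln^2\Delta,\qquad t=\lceil4n/\Delta\rceil\le5n/\Delta,\qquad b=mjh\le r^2m/4.
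\]
If $C_0$ is large, then so is $R$, and $bt\le2r^2n/R\le n/2$.

\smallskip
\noindent\textbf{The construction.}
Partition $n$ vertices into \emph{cells} of size $h$. Choose disjoint \emph{blocks} $S_1,\dots,S_t$, each a union of $mj$ cells, and also partition each block into $mh$ \emph{pieces} of size $j$. To \emph{attach} a cell $Q$ to a block is to add the $mh$ edges $Q\cup P$, where $P$ is a piece of that block. For $i<t$ attach the cells of $S_{i+1}$ to $S_i$. Attach each cell outside the blocks to one block, as evenly as possible. This defines $H$.

A vertex lies in at most $mh$ edges that attach its own cell. If it belongs to a block, it lies in one more edge for each cell attached to that block. Hence $\Delta(H)\le mh+mj+\lceil n/t\rceil\le\Delta$. Order the cells so that each comes after the cells of the block to which it is attached. A subset of an edge $Q\cup P$ with more than $j$ vertices meets $Q$, and $Q$ is the last cell that it meets. Such a set therefore lies in at most $mh$ edges. This proves (a).

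For (b), let $U$ be a set of $v$ vertices that spans at least one edge. Let $S_i$ be the first block that supplies the piece $P$ of an edge $Q\cup P\subseteq U$, and let $u=|U\cap S_i|\ge1$. The cells $Q$ of the edges inside $U$ lie in $U\setminus S_i$, and each accounts for at most $mh$ edges. Thus $U$ spans at most $m(v-u)$ edges, which gives $m_1(H)\le m$. If $u=1$, then $j=1$ and some cell accounts for exactly one edge, so $U$ spans at most $1+m(v-r)$ edges. Together these bounds give $\gamma(H)\le m$ for $r\ge3$. For $r=2$ the graph $H$ is bipartite and $m$-degenerate, so $e_H(v)\le2+m(v-3)\le m(v-2)$ for $v\ge3$ and $m\ge2$.

\smallskip
\noindent\textbf{The probability of a copy.}
Let $q=p^m$ satisfy $(nq)^h\le\frac1{40}\Delta\ln R$. Then $q^h\le1/2$ and $nq\le\Delta^2$. Fix an injection $\varphi$ of $S=S_1\cup\dots\cup S_t$ into $[n]$. It embeds $H[S]$ into $\Hnp$ with probability $q^{b(t-1)}$.

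Call an $h$-set $Q\subseteq[n]\setminus\varphi(S)$ \emph{attachable} if there is a block such that $Q\cup\varphi(P)$ is an edge for all its pieces $P$. These events are mutually independent, and they are independent of the edges inside $\varphi(S)$. If $\varphi$ extends to an embedding of $H$, then every vertex outside $\varphi(S)$ lies in an attachable set. For a given vertex this fails with probability at least
\[
(1-q^h)^{tn^{h-1}}\ge\exp\bigl(-10(nq)^h/\Delta\bigr)\ge R^{-1/4}.
\]

We use the following case of Finner's inequality~\cite{Fin}: if events $E_1,\dots,E_N$ are determined by independent random variables, each of which affects at most $h$ of the events, then $\PP[\bigcap_iE_i]\le\prod_i\PP[E_i]^{1/h}$. There are at least $n/2$ vertices outside $\varphi(S)$, so all of them lie in attachable sets with probability at most $\exp(-nR^{-1/4}/(2r))$.

Now $b\ln n\le r^2n/R$ and $2bt\ln\Delta\le4r^2nR^{-1/2}$. A union bound over $\varphi$ gives
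\[
\PP[H\subseteq\Hnp]\le n^b(nq)^{b(t-1)}\exp\left(-\frac{n}{2rR^{1/4}}\right)\le\exp\left(\frac{5r^2n}{R^{1/2}}-\frac{n}{2rR^{1/4}}\right).
\]
Since $R$ is large and $R\le n$, this is at most $\exp(-n^{3/4}/(4r))$, which proves (c).\qed

\section{Concluding remarks}

Theorem~\ref{thm:main} and Proposition~\ref{prop:lower} determine, up to a constant factor, the smallest function of $\Delta$ that can replace $\Delta^4$ in~\eqref{eq:old}. We do not know the best constant. It would be interesting to decide whether $C=1+o(1)$ is enough for graphs as $\Delta\to\infty$.

The optimality is a worst-case statement, and a particular $H$ may appear much earlier. Our examples also use integer values of $m$. When $\gamma(H)$ is bounded and far from an integer, a smaller power of $\Delta$ may suffice. Finally, we do not know whether the factor $\ln(2\Delta)$ in condition (ii) can be lowered to $\ln(2+\Delta/m)$, which would merge the two cases of Theorem~\ref{thm:general}.

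\end{document}
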